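\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{conj}[dfn]{Conjecture}
\newtheorem{ques}[dfn]{Question}
\newtheorem{claim}{Claim}[dfn]

\renewcommand{\subset}{\subseteq}
\newcommand{\power}{\wp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\uphar}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{Ord}

\title[Countable closures of iterated ultrapowers]{Countable closures of iterated ultrapowers and Chang models over derived models}
\author{Claude}
\date{Autonomous unpublished manuscript}
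\subjclass[2020]{03E60, 03E55, 03E45, 03E40}
\keywords{Determinacy, Chang model, derived models, supercompact measures, iterated ultrapowers, stationary tower.}

\begin{document}

\begin{abstract}
Let $\delta$ be a Woodin limit of Woodin cardinals.
We show that the derived model at $\delta$ can be extended by all countable sequences of ordinals and by the club filters on all $\power_{\omega_1}({}^{\omega}\alpha)$ without adding sets of reals, and that the extension satisfies $\AD_{\R}+\mathsf{DC}+{}$``$\omega_1$ is supercompact.''
This proves a conjecture of Gappo, M\"uller, and Sargsyan, except for its assertion that $\Theta$ is regular, which we leave open.
We assume no iterability and no large cardinals above $\delta$.
We also obtain Woodin's theorem on the generalized Chang model from one Woodin limit of Woodin cardinals instead of a proper class.
Both results rest on a new theorem about iterated ultrapowers: if a $(\kappa+\omega+3)$-strong extender is iterated any successor number of times, then forcing below the image of $\kappa$ suffices to close the last model under countable sequences.
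\end{abstract}

\maketitle

\section{Introduction}

Woodin's derived model theorem turns a limit of Woodin cardinals into a model of the Axiom of Determinacy that is constructed from its sets of reals.
This paper is about what can be added to that model above $\Theta$.
We show that at a Woodin limit of Woodin cardinals one can add every countable sequence of ordinals, together with measures that make $\omega_1$ fully supercompact, and keep the same sets of reals.

\subsection{Chang-type models of determinacy}

Determinacy models with structure above $\Theta$ are the ground models for the forcing constructions of Blue, Larson, and Sargsyan \cite{BLS}, which produce failures of square at $\omega_3$ and beyond.
The prototype is Woodin's generalized Chang model
\[
\CM^+=L({}^{\omega}\!\ord)[\langle\mu_\alpha\mid\alpha\in\ord\rangle],
\]
where $\mu_\alpha$ denotes the club filter on $\power_{\omega_1}({}^{\omega}\alpha)$.

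\begin{thm}[Woodin, \cite{Wo}; see {\cite[Theorem 1.3]{GMS}}]\label{woodin}
If there is a proper class of Woodin limits of Woodin cardinals, then $\CM^+\models\AD^++{}$``$\omega_1$ is supercompact.''
\end{thm}

Gappo and Sargsyan \cite{GS} derived determinacy in $L({}^{\omega}\!\ord)$ from a hod pair with a Woodin limit of Woodin cardinals.
Steel extended their argument to $\CM^+$, using a hod pair with a measurable Woodin cardinal (see \cite[Section 1.4]{GMS}).
M\"uller and Sargsyan \cite{MS} proposed adding the universally Baire sets to $\CM^+$.
Koschat \cite{Ko} recently showed that the resulting model satisfies $\AD+{}$``$\omega_1$ is supercompact'' and has a generically invariant theory, assuming two supercompact cardinals and a proper class of Woodin cardinals.

\subsection{The generalized derived model conjecture}

Let $\delta$ be a limit of Woodin cardinals and let $g\subset\Col(\omega,{<}\delta)$ be $V$-generic.
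Put $\R^*=\bigcup_{\beta<\delta}\R^{V[g\uphar\beta]}$.
If $B$ is ${<}\delta$-universally Baire in some $V[g\uphar\beta]$, then $B^*\subset\R^*$ denotes its canonical extension.
The collection of all such $B^*$ is $\Gamma^*$, and the derived model is $L(\Gamma^*,\R^*)$.

\begin{conj}[Gappo--M\"uller--Sargsyan, {\cite[Conjecture 1.4]{GMS}}]\label{conjecture}
If $\delta$ is a Woodin limit of Woodin cardinals, then in $V(\R^*)$ both
\[
L({}^{\omega}\!\ord,\Gamma^*,\R^*)\quad\text{and}\quad L({}^{\omega}\!\ord,\Gamma^*,\R^*)[\langle\mu_\alpha\mid\alpha\in\ord\rangle]
\]
satisfy $\AD_\R+{}$``$\Theta$ is regular,'' and in the second model $\omega_1$ is supercompact.
\end{conj}

The evidence in \cite{Sa,GMS} concerns the case where $V$ is a hod mouse, and there the sequences and filters are added only below an ordinal $\delta_\infty<\delta^+$.

The conjecture speaks of all $\alpha$, while its hypothesis speaks only of $\delta$.
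For instance, it applies to $V=L[A]$, where $A\subset\delta$ codes $V_\delta$.
In such a universe there are no large cardinals above $\delta$, and stationary subsets of $\power_{\omega_1}({}^{\omega}\alpha)$ need not reflect.
So one cannot pass from small $\alpha$ to large $\alpha$ by taking Skolem hulls.

\subsection{Countable sequences and iterated ultrapowers}

We move $\delta$ above $\alpha$ instead, by iterating an extender.
An infinite iteration loses countable sequences, and the problem is to put them back without destroying the large cardinals of the iterate.

For the $\omega$-th iterate by a normal measure, it suffices to add the critical sequence, which is Prikry generic (Bukovsk\'y \cite{Bu77}, Dehornoy \cite{De}).
See \cite{Me,Ha} for extenders.
But the critical sequence generates the next measure of the iteration, so over the next iterate it collapses the image of the critical point.
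Gitik \cite{Gi} discovered that a sufficiently long extender can be hidden from its indiscernible sequences.
Mitchell \cite{Mi} used Gitik's forcing to obtain a sharp for $L({}^{\omega}\!\ord)$ from an extender of length $\kappa^{+\omega_1}$.
Our Theorem~\ref{closure} gives a form of this phenomenon for iterations of $V$ of any length.

\subsection{Summary of the main results}

\begin{thm}\label{main}
Let $\delta$ be a Woodin limit of Woodin cardinals.
In $V(\R^*)$, let
\[
N=L({}^{\omega}\!\ord,\Gamma^*,\R^*)[\langle\mu_\alpha\mid\alpha\in\ord\rangle].
\]
Then $\power(\R^*)\cap N=\Gamma^*$, each $\mu_\alpha\cap N$ is an ultrafilter in $N$, and
\[
N\models\mathsf{ZF}+\mathsf{DC}+\AD^++\AD_\R+\text{``$\omega_1$ is supercompact.''}
\]
Hence $L({}^{\omega}\!\ord,\Gamma^*,\R^*)$ also satisfies $\AD^++\AD_\R$.
\end{thm}

This is all of Conjecture~\ref{conjecture} except the regularity of $\Theta$, which we do not prove for either model.
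The same argument removes the proper class from Theorem~\ref{woodin}.\footnote{Mitchell \cite{Mi} reports an unpublished sharp of Woodin for the Chang model with these filters. He gives its hypothesis once as a measurable Woodin cardinal and once as a Woodin limit of Woodin cardinals. The accounts of \cite{Wo} in \cite{GS,GMS,Ko} assume a proper class.}

\begin{thm}\label{single}
Let $\delta$ be a Woodin limit of Woodin cardinals.
Then $\CM^+$ satisfies $\AD^++\AD_\R+{}$``$\omega_1$ is supercompact.''
Its sets of reals are ${<}\delta$-universally Baire, and posets in $V_\delta$ do not change its theory.
\end{thm}

The main new ingredient is the following theorem.
An extender as in its hypothesis exists whenever $\kappa$ is $(\kappa+\omega+3)$-strong.

\begin{thm}\label{closure}
Let $E$ be a short extender with critical point $\kappa$ such that $\mathrm{Ult}(V,E)$ includes $V_{\kappa+\omega+3}$ and is closed under $\kappa$-sequences.
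Let $\beta$ be a successor ordinal, let $M_\beta$ be the $\beta$-th iterate of $V$ by $E$, and let $\kappa_\beta$ be the image of $\kappa$.
Then the following holds for all sufficiently large $\nu<\kappa_\beta$.
If $k\subset\Col(\omega_1,{}^{\omega}\nu)$ is $V$-generic, then $M_\beta[k]$ contains every countable sequence of ordinals in $V[k]$, and it is a generic extension of $M_\beta$ by a poset of size less than $\kappa_\beta$.
\end{thm}

Thus, after countably closed forcing, copies of the large cardinals above $\kappa$ appear arbitrarily high in inner models that have the true Chang model.

Section~\ref{sec:closure} proves Theorem~\ref{closure}.
We do not define the poset.
Instead we count types and apply Bukovsk\'y's characterization of generic extensions.
The idea of comparing types whose depth tends to infinity along a sequence is Gitik's, and it is also central in \cite{Mi}.
Section~\ref{sec:chang} proves Theorems~\ref{main} and~\ref{single} by studying the sets that belong both to $V(\R^*)$ and to a stationary tower ultrapower.
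The tools used there (semiproperness, self-generic hulls, and tree production) are Woodin's.

\section{Countable closures of iterated ultrapowers}\label{sec:closure}

\subsection{Setup}

Fix $E$ and $\kappa$ as in Theorem~\ref{closure}.
Let $j_{\gamma\beta}\colon M_\gamma\to M_\beta$ be the iteration maps, and put $j_\beta=j_{0\beta}$ and $U_\beta=j_\beta(V_\kappa)$.
Every element of $M_\beta$ has the form $j_\beta(f)(c)$ with $f\colon V_\kappa\to V$ and $c\in U_\beta$.
The map $j_{\gamma\beta}$ is the identity on $U_\gamma$, and $U_\alpha=\bigcup_{\beta<\alpha}U_\beta$ for limit $\alpha$.

A poset is \emph{small} if it belongs to $V_\kappa$.
For the sake of the induction, we take the countable sequences from an arbitrary small generic extension $W$ of $V$.
The iteration is always applied to $V$.
Put
\[
Z_\beta={}^{\omega}U_\beta\cap W.
\]

\begin{lem}\label{represent}
Every $w\in{}^{\omega}M_\beta\cap W$ has the form $j_\beta(F)\circ z$, where $F\in V$ is a function on $V_\kappa$ and $z\in Z_\beta$.
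\end{lem}
\begin{proof}
Write $w(n)=j_\beta(f_n)(c_n)$.
There is a sequence $\langle f^i\mid i<\nu\rangle\in V$ with $\nu<\kappa$ such that each $f_n$ is some $f^{i_n}$.
Let $F(i,c)=f^i(c)$ and $z(n)=(i_n,c_n)$.
\end{proof}

So $W_\beta=\bigcup_\theta L(V_\theta^{M_\beta},Z_\beta)$ is the least inner model of $\mathsf{ZF}$ that includes $M_\beta$ and ${}^{\omega}M_\beta\cap W$.
Formulas interpreted in $W_\beta$ may use a predicate for $M_\beta$.

\begin{dfn}
A filter $H$, in some generic extension of $W$, is \emph{closing at $\beta$} if it is $M_\beta$-generic for a poset in $U_\beta$ and ${}^{\omega}\!\ord\cap M_\beta[H]={}^{\omega}\!\ord\cap W$.
We call $\beta$ \emph{good} if there is such an $H$.
A triple $(Q,q,\dot s)\in M_\beta$ \emph{describes $s$ at $\beta$} if $Q\in U_\beta$ and some $H\subset Q$ that is closing at $\beta$ satisfies $q\in H$ and $\dot s^H=s$.
\end{dfn}

By Lemma~\ref{represent}, applied in $W$ and in $M_\beta[H]$, a small generic $H$ is closing if and only if ${}^{\omega}U_\beta\cap M_\beta[H]=Z_\beta$.
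Hence ``good'' and ``describes'' become $\Sigma^1_1$ statements once the sets involved are collapsed.
They are therefore absolute among the models of $\mathsf{ZF}$ that include $W_\beta$.

If $H$ is closing at $\beta$, then $(M_\beta,j_\beta(E),M_\beta[H])$ is another instance of $(V,E,W)$, and its stage $\xi$ is our stage $\beta+\xi$.
We call the passage to this instance \emph{shifting to $\beta$}.
All the objects attached to stage $\beta+\xi$ are uniformly definable in $W_\beta$ from $j_\beta(E)$ and $\xi$.

\begin{lem}\label{describe}
For every formula $\psi$ and every $p\in V$ there is $R\subset V_{\kappa+\omega}$ in $V$ such that, for all good $\beta$ and all $s\in W_\beta$ of rank less than $\kappa_\beta+\omega$,
\[
W_\beta\models\psi[s,j_\beta(p)]\iff\text{some triple in $j_\beta(R)$ describes $s$ at $\beta$.}
\]
For $s$ of rank less than $\kappa_\beta$, one may replace $R$ by $R\cap V_\kappa$.
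\end{lem}
\begin{proof}
Let $R$ consist of the $(Q,q,\dot s)\in V_{\kappa+\omega}$ such that $Q$ is small and $q$ forces that $\dot s\in W_0$ and $W_0\models\psi[\dot s,p]$.
If $H$ is closing at $\beta$, then the model $W_0$ of the shifted instance is $W_\beta$.
Moreover, $s$ has a name of rank less than $\kappa_\beta+\omega$, or less than $\kappa_\beta$ in the second case.
Now apply the forcing theorem over $M_\beta$.
\end{proof}

Let $a\oplus b$ be the sequence that interleaves $a$ and $b$.
For good $\gamma\leq\beta$ and a finite tuple $\vec a$ from $Z_\beta$, let $t_0^{\gamma\beta}(\vec a)$ be the set of all pairs $(R,\vec y)$ such that
\begin{itemize}
\item $R\in j_\gamma(V_{\kappa+1})$ and $\vec y$ is a finite tuple from $Z_\gamma$, and
\item some triple in $j_{\gamma\beta}(R)$ describes $\vec y{}^\frown\vec a$ at $\beta$.
\end{itemize}
For $a\in Z_\beta$, define the \emph{type of depth $d+1$} by
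\[
t_{d+1}^{\gamma\beta}(a)=\bigl(t_0^{\gamma\beta}(a),\ \{t_d^{\gamma\beta}(a\oplus b)\mid b\in Z_\beta\}\bigr).
\]
These types belong to $W_\gamma$ and have rank less than $\kappa_\gamma+\omega$.
By Lemma~\ref{describe}, if $t_0^{0\beta}(\vec a)=t_0^{0\beta'}(\vec a')$, then for all $\psi$, all $p\in V$, and all $\vec y$ from $Z_0$,
\begin{equation}\label{transfer}
W_\beta\models\psi[\vec y{}^\frown\vec a,j_\beta(p)]\iff W_{\beta'}\models\psi[\vec y{}^\frown\vec a',j_{\beta'}(p)].
\end{equation}

\subsection{The least counterexample}

Theorem~\ref{closure} will follow quickly from the next proposition.

\begin{prop}\label{allgood}
In every small extension $W$, every successor ordinal is good.
\end{prop}

Clearly $0$ is good.
Suppose that $H$ is closing at $\beta$.
Then $Z_\beta\subset M_{\beta+1}[H]\subset M_\beta[H]$, and every function from $U_\beta$ to $\ord$ in $M_\beta$ belongs to $M_{\beta+1}$.
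By Lemma~\ref{represent}, $H$ is closing at $\beta+1$.

Assume that Proposition~\ref{allgood} fails.
Let $\alpha$ be least such that some condition in some small poset forces that $\alpha+1$ is not good.
Then $\alpha$ is a limit ordinal, and the successor ordinals below $\alpha$ are good in every small extension.

\begin{lem}\label{fixed}
For all $\beta<\alpha$, we have $j_\beta(\alpha)=\alpha=\beta+\alpha$.
\end{lem}
\begin{proof}
We may assume that $\beta$ is a successor.
Write $\alpha=\beta+\alpha'$.
Take $W$ in which $\alpha+1$ is not good, and shift to $\beta$.
In the shifted instance $\alpha'+1$ is not good.
By the definition of $j_\beta(\alpha)$ in $M_\beta$, we get $j_\beta(\alpha)\leq\alpha'\leq\alpha\leq j_\beta(\alpha)$.
\end{proof}

Thus shifting to a successor $\beta<\alpha$ changes neither $\alpha$ nor $M_\alpha$ nor $Z_\alpha$.

\subsection{Counting types}

Let $\mathcal L$ be the class of infinitary formulas in $V$ built from the atomic formulas ``$v_i(n)=c$,'' for $i,n<\omega$ and $c\in V_\kappa$, by negation, set-sized disjunction, and the quantifiers $\exists v_i$.
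We interpret the formulas of $j_\alpha(\mathcal L)$ by letting the variables range over $Z_\alpha$.
Put $\rho=|V_{\kappa+\omega+1}|$.

\begin{lem}\label{few}
In every small extension $W$, the set $Z_\alpha$ is a union of at most $\rho$ pieces such that any two members of a piece satisfy the same formulas $j_\alpha(\varphi)$, for $\varphi(v_0)\in\mathcal L$.
\end{lem}
\begin{proof}
Suppose first that $\cf(\alpha)>\omega$ in $W$.
Then each $z\in Z_\alpha$ lies in $Z_\beta$ for some successor $\beta<\alpha$.
By Lemma~\ref{fixed}, the assertion that $z$ satisfies $j_\alpha(\varphi)$ is a statement in $W_\beta$ about $z$ and $j_\beta(\varphi,\alpha,E)$.
By \eqref{transfer}, its truth value is determined by $t_0^{0\beta}(z)$.
There are at most $2^{2^\kappa}$ such types.

Now suppose that $\cf(\alpha)=\omega$ in $W$.
A \emph{path of index $l$} is a sequence $\langle\beta_n,a_n\mid n<\omega\rangle\in W$ such that
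\begin{itemize}
\item $\beta_0=\dots=\beta_l=0$, and $\langle\beta_n\mid n>l\rangle$ is an increasing sequence of successor ordinals with supremum $\alpha$, and
\item $a_n\in Z_{\beta_n}$ for all $n$.
\end{itemize}
We denote the path by $\vec a$ and write $a_{\leq n}=(a_0,\dots,a_n)$.
If $b_n\in Z_{\beta_n}$ for all $n$, then $\vec a\oplus\vec b$ is the path $\langle\beta_n,a_n\oplus b_n\mid n<\omega\rangle$.

For $R\subset V_{\kappa+\omega}$ in $V$ and good $\beta$, let $R^\beta[\vec y]$ be the unique $s\in W_\beta$ such that some triple in $j_\beta(R)$ describes $(\vec y,s)$ at $\beta$, if there is exactly one.
A \emph{rule of index $l$} consists of an $(l+1)$-tuple from $Z_0$, called its \emph{stem}, and a sequence $\langle d_n,R_n\mid n\geq l\rangle\in W$.
Here the \emph{depths} $d_n<\omega$ tend to infinity, and each $R_n\in V$ is a subset of $V_{\kappa+\omega}$.
There are at most $\rho$ rules.
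A path of index $l$ \emph{obeys} the rule if $a_{\leq l}$ is the stem and, for all $n\geq l$,
\begin{equation}\label{obey}
t_{d_n}^{\beta_n\beta_{n+1}}(a_{n+1})=R_n^{\beta_n}[a_{\leq n}].
\end{equation}
It \emph{obeys the rule up to $m$} if $a_{\leq l}$ is the stem and \eqref{obey} holds for $l\leq n<m$.
This depends only on the terms with subscript at most $m$.

\begin{claim}\label{agree}
If $\vec a$ and $\vec a'$ obey the same rule up to $m$, then $t_0^{0\beta_m}(a_{\leq m})=t_0^{0\beta'_m}(a'_{\leq m})$.
Hence \eqref{transfer} applies to these tuples.
\end{claim}
\begin{proof}
This is trivial for $m\leq l$.
For $m\geq l$, the definition of $t_0$ gives
\[
(R,\vec y)\in t_0^{0\beta_{m+1}}(a_{\leq m+1})\iff(j_{\beta_m}(R),\vec y{}^\frown a_{\leq m})\in t_0^{\beta_m\beta_{m+1}}(a_{m+1}).
\]
If \eqref{obey} holds at $m$, then the type on the right can be read off from $R_m^{\beta_m}[a_{\leq m}]$.
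So the right side is a statement in $W_{\beta_m}$ about $\vec y{}^\frown a_{\leq m}$ and $j_{\beta_m}(R,R_m,d_m)$.
The claim follows by induction from \eqref{transfer}.
\end{proof}

\begin{claim}\label{enlarge}
Let $\vec a$ be a path, let $u\in Z_\alpha$, and let $d_n\to\infty$.
Then there is $\vec b$ such that each value of $u$ is a value of some $b_n$, and $\vec a\oplus\vec b$ obeys a rule with depths $d_n$.
\end{claim}
\begin{proof}
Choose a countable $Y\subset V$ that contains the values of $u$, the values of all $a_n$, and the differences $\beta_{n+1}-\beta_n$.
By closing off, arrange that for each $n$, every member of $Y\cap M_{\beta_n}$ is $j_{\beta_n}(f)(c)$ for some $f\in Y$ and $c\in Y\cap U_{\beta_n}$.
Let $b_n$ enumerate $Y\cap U_{\beta_n}$.
By Lemma~\ref{represent}, $Y$ is the range of $F\circ y$ for some $F\in V$ and $y\in Z_0$.

The ordinal $\beta_{n+1}-\beta_n$ and the values of $a_{n+1}\oplus b_{n+1}$ lie in $Y\cap M_{\beta_n}$.
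So each of them is $j_{\beta_n}(F)(y(i))(b_n(i'))$ for some $i,i'<\omega$.
Let a real $r$ record these indices for all $n$, and replace $b_0$ by $b_0\oplus(y\oplus r)$.
Then $t_{d_n}^{\beta_n\beta_{n+1}}(a_{n+1}\oplus b_{n+1})$ is definable in $W_{\beta_n}$ from $(a\oplus b)_{\leq n}$ and $j_{\beta_n}(F,E,n,d_n)$.
Lemma~\ref{describe}, applied to this definition, gives the required $R_n$.
\end{proof}

\begin{claim}\label{copy}
Suppose that $\vec a$ obeys a rule $\mathcal R$ with depths $d_n\geq1$, and that $\vec a\oplus\vec b$ obeys a rule $\mathcal R^+$ with depths $d_n-1$.
Then for every $\vec a'$ that obeys $\mathcal R$, there is $\vec b'$ such that $\vec a'\oplus\vec b'$ obeys $\mathcal R^+$.
\end{claim}
\begin{proof}
Put $b'_n=b_n$ for $n\leq l$.
Suppose that $n\geq l$ and that $b'_0,\dots,b'_n$ have been chosen so that $\mathcal R^+$ is obeyed up to $n$.
In $W_{\beta_n}$, the object $(R_n^+)^{\beta_n}[(a\oplus b)_{\leq n}]$ is defined and belongs to the second component of $R_n^{\beta_n}[a_{\leq n}]$.
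By Claim~\ref{agree}, the same holds of $(a'\oplus b')_{\leq n}$ in $W_{\beta'_n}$.
But $R_n^{\beta'_n}[a'_{\leq n}]$ is the type of $a'_{n+1}$ of depth $d_n$.
So there is $b'_{n+1}\in Z_{\beta'_{n+1}}$ such that $a'_{n+1}\oplus b'_{n+1}$ has the type that $\mathcal R^+$ requires.
\end{proof}

A \emph{reading} is a function $e\colon\omega\times\omega\to\omega\times\omega$.
With a path $\vec a$, it determines the assignment $e(\vec a)$ of members of $Z_\alpha$ to the variables in which $v_i(i')=a_n(n')$ whenever $e(i,i')=(n,n')$.

\begin{claim}\label{decide}
Let $\varphi\in\mathcal L$.
In every small extension, if $\vec a$ and $\vec a'$ obey the same rule and $e$ is a reading, then $j_\alpha(\varphi)$ has the same truth value at $e(\vec a)$ and at $e(\vec a')$.
\end{claim}
\begin{proof}
Let $\varphi$ be a counterexample whose formation tree has the least possible rank $\zeta$.
By elementarity and Lemma~\ref{fixed}, after shifting to a successor $\beta<\alpha$ the claim holds for all formulas of $j_\beta(\mathcal L)$ of rank less than $j_\beta(\zeta)$.
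Claim~\ref{agree} shows that $\varphi$ is not atomic, and by minimality it is not a negation.
Suppose that $j_\alpha(\varphi)$ is true at $e(\vec a)$.
By symmetry, it suffices to show that it is true at $e(\vec a')$.

Choose $m>l$ such that $d_n\geq1$ for all $n\geq m$.
If $\varphi$ is a disjunction, take $m$ so large that some disjunct of $j_\alpha(\varphi)$ true at $e(\vec a)$ has the form $j_{\beta_m\alpha}(\chi)$.
If $\varphi$ is existential, write $j_{\beta_m}(\varphi)=\exists v_i\,\chi$.
Shift to $\beta_m$.
There $\vec a$ becomes a path of index $m$.
It obeys the rule $\mathcal R_m$ with stem $a_{\leq m}$ and sequence $\langle d_n,j_{\beta_m}(R_n)\mid n\geq m\rangle$.
We show that in the shifted instance,
\begin{equation}\label{forces}
\text{$j_\alpha(\varphi)$ is true at $e(\vec c)$ for every path $\vec c$ that obeys $\mathcal R_m$.}
\end{equation}

For a disjunction, this follows from the claim for $\chi$.
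In the existential case, let $u\in Z_\alpha$ be a witness at $e(\vec a)$.
Claim~\ref{enlarge} gives $\vec b$, whose values include those of $u$, and a rule $\mathcal R^+$ with depths $d_n-1$ that $\vec a\oplus\vec b$ obeys.
Let $e^+$ be a reading that extracts $u$ from $\vec b$ as the value of $v_i$, and extracts the other variables from the first summand as $e$ does.
Given $\vec c$ obeying $\mathcal R_m$, Claim~\ref{copy} provides $\vec b'$ such that $\vec c\oplus\vec b'$ obeys $\mathcal R^+$.
By the claim for $\chi$, the formula $j_{\beta_m\alpha}(\chi)$ is true at $e^+(\vec c\oplus\vec b')$.
This proves \eqref{forces}.

By Lemma~\ref{represent}, $\langle d_n,R_n\mid n\geq m\rangle$ can be written as $F\circ y$ with $F\in V$ and $y\in Z_0$.
So \eqref{forces} is a statement in $W_{\beta_m}$ about $e$, $y$, $a_{\leq m}$, and $j_{\beta_m}(F,\varphi,\alpha,E)$.
By Claim~\ref{agree}, the corresponding statement about $a'_{\leq m}$ holds in $W_{\beta'_m}$.
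Applied to $\vec a'$ itself, it says that $j_\alpha(\varphi)$ is true at $e(\vec a')$.
\end{proof}

By Claim~\ref{enlarge}, every $z\in Z_\alpha$ is the value of $v_0$ under some reading of some path that obeys some rule.
Take one piece for each pair consisting of a rule and a reading.
Claim~\ref{decide} shows that these pieces are as required.
\end{proof}

\subsection{Genericity}

We use Bukovsk\'y's theorem \cite{Bu73} in the following form.
Let $M$ be an inner model of $N$, both satisfying $\mathsf{ZFC}$, and let $\lambda$ be an infinite cardinal of $M$.
Suppose that for every $F\colon\theta\to\ord$ in $N$ there is a function $K\in M$ such that $F(\xi)\in K(\xi)$ and $|K(\xi)|^M\leq\lambda$ for all $\xi<\theta$.
Then $N$ is a generic extension of $M$ by a $\lambda^+$-c.c.\ poset.

\begin{proof}[Proof of Proposition~\ref{allgood}]
Let $W$ be any small extension.
We show that $\alpha+1$ is good in $W$, contrary to the choice of $\alpha$.

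For a sequence $\vec\varphi=\langle\varphi_\eta(v_0)\mid\eta<\theta\rangle\in M_\alpha$ of formulas of $j_\alpha(\mathcal L)$, let $\Phi(\vec\varphi)$ be the set of $\eta$ such that some $z\in Z_\alpha$ satisfies $\varphi_\eta$ and no other $\varphi_{\eta'}$.
In $V$, for a sequence $\vec\varphi$ of formulas of $\mathcal L$, put
\[
K(\vec\varphi)=\{\eta\mid\text{some condition in a small poset forces }j_\alpha(\eta)\in\Phi(j_\alpha(\vec\varphi))\}.
\]
In any one small extension, witnesses for distinct $\eta$ lie in distinct pieces of Lemma~\ref{few}.
So $|K(\vec\varphi)|\leq\rho$.
Let $K_\beta=j_\beta(K)$.
Then
\begin{equation}\label{cover}
\Phi(\vec\varphi)\subset K_\alpha(\vec\varphi)\quad\text{for all }\vec\varphi\in M_\alpha.
\end{equation}
Indeed, let $\eta\in\Phi(\vec\varphi)$, and choose a successor $\beta<\alpha$ with $(\eta,\vec\varphi)=j_{\beta\alpha}(\bar\eta,\vec\chi)$.
Shifting to $\beta$ and using Lemma~\ref{fixed}, we see that $\bar\eta\in K_\beta(\vec\chi)$.
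Now apply $j_{\beta\alpha}$.

Let $k\colon\omega_1\to Z_\alpha$ be $W$-generic for $\Col(\omega_1,Z_\alpha)$, and let
\[
x=\{(\xi,n,k(\xi)(n))\mid\xi<\omega_1,\ n<\omega\}\subset U_\alpha.
\]
The $\mathsf{ZFC}$ model $M_\alpha[x]=\bigcup_\theta L(V_\theta^{M_\alpha},x)$ contains $Z_\alpha$.
We check Bukovsk\'y's condition for it.
Let $F\colon\theta\to\theta'$ be in $M_\alpha[x]$.
Then $F$ is constructible from $x$ and a set in $M_\alpha$.
The usual translation of the constructible hierarchy gives an array $\langle\chi_{\xi\eta}\mid\xi<\theta,\eta<\theta'\rangle\in M_\alpha$ of infinitary propositional formulas in the atoms ``$c\in\dot x$'' such that $F(\xi)=\eta$ if and only if $x\models\chi_{\xi\eta}$.
For fixed $\xi$ we may take these formulas to be pairwise inconsistent.

A condition of $\Col(\omega_1,Z_\alpha)$ is coded by any $z\in Z_\alpha$ that enumerates its set of triples.
The set of codes and the extension relation are defined by formulas of $j_\alpha(\mathcal L)$.
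So the recursive definition of forcing gives, in $M_\alpha$, formulas $\varphi_{\xi\eta}(v_0)$ saying that $v_0$ codes a condition forcing $\dot x\models\chi_{\xi\eta}$.
Then $F(\xi)\in\Phi(\langle\varphi_{\xi\eta}\mid\eta<\theta'\rangle)$.
By \eqref{cover}, Bukovsk\'y's condition holds with $\lambda=j_\alpha(\rho)$.

Hence $M_\alpha[x]=M_\alpha[H]$, where $H$ is generic for a $\lambda^+$-c.c.\ complete Boolean algebra $\mathbb B$.
We may assume that $\mathbb B$ is completely generated by the $\kappa_\alpha$ values $\|c\in\dot x\|$.
Then $M_\alpha\models|\mathbb B|\leq2^\lambda=|V_{\kappa_\alpha+\omega+2}|$.
By the strength of $E$, we may assume that $\mathbb B\in U_{\alpha+1}$.
Since $M_{\alpha+1}$ is closed under $\kappa_\alpha$-sequences in $M_\alpha$, it contains the map $c\mapsto\|c\in\dot x\|$ and all functions from $U_\alpha$ to $\ord$ in $M_\alpha$.
So $Z_\alpha\in M_{\alpha+1}[H]$, and by Lemma~\ref{represent} this model contains ${}^{\omega}\!\ord\cap W$.
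It contains no other countable sequence of ordinals, as it is included in $W[k]$.
Thus $H$ is closing at $\alpha+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}]
Take $W=V$.
Let $H\subset Q$ be closing at $\beta$, and let $\nu<\kappa_\beta$ be infinite and at least $|Q|^{M_\beta}$.
Every countable set of ordinals in $V$ is covered by a set in $M_\beta$ of size at most $\nu$ in $M_\beta$.
So $M_\beta[k]=W_\beta[k]$ whenever $k\subset\Col(\omega_1,{}^{\omega}\nu)$ is $W_\beta$-generic.
If $k$ is generic over $M_\beta[H]$, then $M_\beta[k]$ lies between $M_\beta$ and its small extension $M_\beta[H][k]$.
It is then a small extension of $M_\beta$, by the intermediate model theorem.
By homogeneity, the empty condition forces this over $W_\beta$.
So it holds for $V$-generic $k$ as well.
\end{proof}

\section{The Chang model over the derived model}\label{sec:chang}

\subsection{Setup}

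In this section $\delta$ is a Woodin limit of Woodin cardinals, and reals are elements of ${}^{\omega}2$.
As in \cite{GMS}, a club in $\power_{\omega_1}(X)$ is a $\subset$-cofinal set closed under unions of increasing $\omega$-sequences.
We let $\theta>\delta$ be a sufficiently correct ordinal of large cofinality, above all objects under discussion.
The structure $V_\theta$ always carries a fixed wellorder and a constant for $\delta$.

Let $G$ be $V$-generic for the countable stationary tower $\Q_{<\delta}$, and let $j\colon V\to M$ be the generic ultrapower.
A set $X$ \emph{captures} $D\subset\Q_{<\delta}$ if $X\cap\bigcup d\in d$ for some $d\in D\cap X$.
We use the following theorems of Woodin, which hold at every Woodin cardinal; see \cite[Sections 2.5 and 2.7]{La04}.
\begin{itemize}
\item $M$ is closed under countable sequences in $V[G]$, and $j(\omega_1)=\delta$.
A condition $a$ is in $G$ if and only if $j[\bigcup a]\in j(a)$.
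Each element of $M$ is $j(f)(j[\bigcup a])$ for some $a\in G$ and $f\in V$.
\item If $D\subset\Q_{<\delta}$ is predense, then for unboundedly many inaccessible $\gamma<\delta$ the set $D\cap V_\gamma$ is \emph{semiproper}.
This means that every countable $X\prec V_\theta$ containing $\gamma$ and $D\cap V_\gamma$ is included in a countable $Y\prec V_\theta$ that captures $D\cap V_\gamma$ and satisfies $Y\cap V_\beta=X\cap V_\beta$ for all $\beta\in X\cap\gamma$.
\end{itemize}

Let $\kappa<\delta$ be a limit of inaccessibles.
Let $\mathcal D_\kappa$ be the set of all $D\subset\Q_{<\delta}\cap V_\kappa$ such that $D\cap V_\gamma$ is semiproper for unboundedly many $\gamma<\kappa$.
Let $a_\kappa$ be the set of countable $X\subset V_{\kappa+1}$ that capture every member of $\mathcal D_\kappa\cap X$.
By normality, if $a_\kappa\in G$, then $G$ meets every member of $\mathcal D_\kappa$.

\begin{lem}\label{master}
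The set $a_\kappa$ is a condition compatible with every condition $b\in V_\kappa$.
If $\kappa$ is measurable and $T\subset\omega_1$ is stationary, the same holds for $\{X\in a_\kappa\mid\otp(X\cap\kappa)\in T\}$.
\end{lem}
\begin{proof}
Let $X\prec V_\theta$ be countable with $\kappa\in X$, and let $\beta\in X\cap\kappa$.
Apply semiproperness $\omega$ times, with bookkeeping, each time at some $\gamma$ above $\beta$ and above the conditions used in earlier captures.
This gives a countable $Y\prec V_\theta$ with
\[
X\subset Y,\qquad Y\cap V_\beta=X\cap V_\beta,\qquad Y\cap V_{\kappa+1}\in a_\kappa.
\]
For the first assertion, start with an $X$ that contains $b$ and a given function on $V_{\kappa+1}^{<\omega}$ and satisfies $X\cap\bigcup b\in b$.
Take $\beta$ above the rank of $b$.

If $\kappa$ is measurable, then any countable $X\prec V_\theta$ with $\kappa\in X$ has a proper end-extension below $\kappa$.
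Alternate this with the preceding construction, taking $\beta$ to be a newly added ordinal.
We obtain a continuous chain $\langle X_\xi\mid\xi<\omega_1\rangle$ of proper end-extensions below $\kappa$.
End-extensions preserve captures, so $X_\xi\cap V_{\kappa+1}\in a_\kappa$ for all $\xi>0$.
The ordinals $\otp(X_\xi\cap\kappa)$ form a club in $\omega_1$, and this club meets $T$.
\end{proof}

Call a Woodin cardinal $\gamma<\delta$ a \emph{level of $G$} if $G_\gamma=G\cap V_\gamma$ is $V$-generic for $\Q_{<\gamma}$.
Since $a_\gamma$ forces this, the levels are unbounded in $\delta$.
For a level $\gamma$, let $i_\gamma\colon V\to P_\gamma$ be the ultrapower by $G_\gamma$ and let $k_\gamma\colon P_\gamma\to M$ be the factor map.
The model $M$ is the direct limit of the $P_\gamma$.
In particular, every real of $V[G]$ lies in some $V[G_\gamma]$.

Let $\kappa\leq\delta$ be a limit of inaccessibles.
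A set of reals $\sigma$ is \emph{$\kappa$-symmetric over $V$} if
\begin{itemize}
\item $\sigma$ is closed under joins,
\item each $x\in\sigma$ is generic over $V$ for a poset in $V_\kappa$ and satisfies $\R^{V[x]}\subset\sigma$, and
\item each $\beta<\kappa$ is countable in $V[x]$ for some $x\in\sigma$.
\end{itemize}
In that case $\sigma=\bigcup_{\beta<\kappa}\R^{V[h\uphar\beta]}$ for some $V$-generic $h\subset\Col(\omega,{<}\kappa)$.
One obtains $h$ by forcing with the initial segments of generics that are coded in $\sigma$, as in the proof of \cite[Lemma 3.1.5]{La04}.
No forcing is needed if $\sigma$ and $V_{\kappa+1}$ are countable.

The set $\R^{V[G]}$ is $\delta$-symmetric.
By the homogeneity of the collapse, we may and do take $\R^*=\R^{V[G]}$.

\begin{lem}\label{hull}
Suppose that $H\in V[G]$, $H\prec V_\theta$, $H\cap\delta=\kappa<\delta$, and $a_\kappa\in G$.
Then $H[G]\prec V_\theta[G]$ and $H[G]\cap V=H$.
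The set of reals in $H[G]$ is
\[
\sigma_\kappa=\bigcup\{\R^{V[G_\gamma]}\mid\gamma<\kappa\text{ is a level of }G\}.
\]
\end{lem}
\begin{proof}
We have $H\cap V_\delta=V_\kappa$.
If $D\in H$ is dense in $\Q_{<\delta}$, then $D\cap V_\kappa\in\mathcal D_\kappa$ by elementarity.
So $G$ meets $D\cap H$, which gives the first two assertions.
By elementarity, each real in $H[G]$ appears at a level below $\kappa$.
Conversely, for a level $\gamma<\kappa$, the set $\R^{V[G_\gamma]}$ is a countable element of $H[G]$.
\end{proof}

By Lemmas~\ref{master} and~\ref{hull} and density, every countable set of ordinals in $V[G]$ is covered by a set in $V$ of size less than $\delta$.
Hence $V[G]$, $M$, and $V(\R^*)$ have the same countable sequences of ordinals.

Every set in $V(\R^*)$ is definable there, using a predicate for $V$, from some $p\in V$ and some $G_\gamma$.
Let $\mathcal S$ be the structure $V_\theta^{V(\R^*)}$ with predicates for $V_\theta$ and its wellorder, and let $\cl$ denote definable closure in $\mathcal S$.
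If $X\prec\mathcal S$ is countable, then $\kappa=X\cap\delta$ is an ordinal, $X\cap\R^*$ is $\kappa$-symmetric, and
\[
X=\cl((X\cap V)\cup(X\cap\R^*)).
\]
In Lemma~\ref{hull}, this applies to $X=H[G]\cap\mathcal S$.
So $\sigma_\kappa$ is $\kappa$-symmetric and
\begin{equation}\label{trace}
H[G]\cap\mathcal S=\cl(H\cup\sigma_\kappa).
\end{equation}

\begin{lem}\label{homogeneous}
Let $\gamma$ be a level of $G$, let $\gamma<\kappa<\delta$, let $p\in V$, and let $\psi$ be a formula.
There is $b'\in G_\gamma$ such that the truth value of
\[
V(\R^{V[G']})\models\psi[\sigma,G'_\gamma,p]
\]
is the same for all generics $G'\ni b'$ that have $\gamma$ as a level, and all countable $\kappa$-symmetric $\sigma\in V[G']$ that contain a code for $G'_\gamma$.
\end{lem}
\begin{proof}
Given $G'$ and $\sigma$, choose in $V[G']$ a $V[G'_\gamma]$-generic $h\subset\Col(\omega,{<}\kappa)$ whose symmetric reals are $\sigma$.
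Then $\R^{V[G']}$ is $\delta$-symmetric over $V[G'_\gamma][h]$.
So $\sigma$ and $\R^{V[G']}$ are the symmetric reals at $\kappa$ and at $\delta$ of a single $V[G'_\gamma]$-generic for $\Col(\omega,{<}\delta)$.
By homogeneity, the truth value is expressed by a statement in $V[G'_\gamma]$.
Let $b'\in G_\gamma$ decide that statement.
\end{proof}

\subsection{Sets of reals}

We recall some facts from \cite{St}.
The class $\Hom_{<\delta}$ of sets that are $\nu$-homogeneously Suslin for all $\nu<\delta$ coincides with the class of ${<}\delta$-universally Baire sets, and the Wadge order prewellorders it up to complementation.
If $\vec m$ is a $\nu$-complete homogeneity system for $B$, then in extensions by posets of size less than $\nu$, the canonical extension of $B$ is the set $S_{\vec m}$ of reals $y$ whose tower $\vec m_y$ is wellfounded.
A tower is wellfounded if and only if it is countably complete.

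\begin{lem}\label{included}
$\Gamma^*\subset j(\Hom_{<\delta})$.
Hence $\Gamma^*$ is a Wadge initial segment of $j(\Hom_{<\delta})$, and $\Gamma^*\in M$.
\end{lem}
\begin{proof}
Let $\gamma$ be a level and let $B\in\Hom_{<\delta}^{V[G_\gamma]}$.
Let $\gamma'\geq\gamma$ be a level, let $\gamma'<\nu<\delta$, and let $\vec m\in V[G_\gamma]$ be a $\nu$-complete system for $B$.
By the L\'evy--Solovay theorem, we may regard its measures as measures of $V$.
Write $i=i_{\gamma'}$, so that $i\circ\vec m\in P_{\gamma'}$.

We claim that for $y\in V[G_{\gamma'}]$, the tower $\vec m_y$ is wellfounded if and only if $i\circ\vec m_y$ is wellfounded in $P_{\gamma'}$.
Witnesses to illfoundedness are carried over by $i$.
Suppose that $\vec m_y$ is wellfounded, and let $A_n\in i(m_{y\uphar n})$ for $n<\omega$.
Each $A_n$ is represented by a function with fewer than $\nu$ values, all in $m_{y\uphar n}$.
The intersection $B_n$ of these values has measure one, and $i(B_n)\subset A_n$.
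If $u$ is a thread through the $B_n$, then $i\circ u\in P_{\gamma'}$ is a thread through the $A_n$.
This proves the claim.

Taking $\gamma'=\gamma$ and varying $\nu$, we get $B\in i_\gamma(\Hom_{<\delta})$, since $i_\gamma(\delta)=\delta$.
For larger $\gamma'$, the factor map from $P_\gamma$ to $P_{\gamma'}$ sends $B=S_{i_\gamma\circ\vec m}$ to $S_{i\circ\vec m}=B^*\cap V[G_{\gamma'}]$.
So $B^*=k_\gamma(B)\in j(\Hom_{<\delta})$.
The last sentence of the lemma follows because $\Gamma^*$ is closed under complements and continuous preimages.
\end{proof}

\begin{thm}\label{reals}
$\power(\R^*)\cap M\cap V(\R^*)=\Gamma^*$.
\end{thm}
\begin{proof}
One inclusion follows from Lemma~\ref{included}.
Let $A\subset\R^*$ be in $M\cap V(\R^*)$.
There are a level $\gamma_0$, a formula $\phi$, some $p\in V$, a condition $b\in G$, and a function $f\in V$ on $b$ such that $A=j(f)(j[\bigcup b])$, and $b$ forces that $\gamma_0$ is a level and that
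\begin{equation}\label{both}
\textstyle j(f)(j[\bigcup b])=\{y\in\R^*\mid V(\R^*)\models\phi[y,G_{\gamma_0},p]\}.
\end{equation}
Fix a level $\gamma>\gamma_0$ with $b\in V_\gamma$, and let $\gamma<\nu<\delta$.
Let $\tau$ be a $\Q_{<\gamma}\times\Col(\omega,\nu)$-name for the set of reals $y$ such that $\phi[y,G_{\gamma_0},p]$ is forced to hold in the symmetric collapse at $\delta$.
Choose an inaccessible $\eta<\delta$ above $\nu$ with $\tau\in V_\eta$.

For a countable $X\prec V_\eta$ that contains $b,\gamma,\nu,\tau$, let bars denote images under the transitive collapse, and put
\[
\textstyle G_X=\{\bar a\mid a\in X\cap\Q_{<\gamma}\text{ and }X\cap\bigcup a\in a\}.
\]
Call $X$ \emph{bad} if $X\cap\bigcup b\in b$, the filter $G_X$ is $\bar X$-generic, and there is an $\bar X[G_X]$-generic $h\subset\Col(\omega,\bar\nu)$ such that
\[
\textstyle\bar\tau^{G_X\times h}\neq f(X\cap\bigcup b)\cap\bar X[G_X][h].
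\]
The set of bad $X$ is nonstationary.
Otherwise take a generic $G'$ containing it, with embedding $j'$.
Then $b\in G'$, and $j'[V_\eta]$ is bad in the ultrapower.
Its collapse is $V_\eta$ and its filter is $G'_\gamma$.
If $h\in V[G']$ witnesses badness, then $\R^{V[G']}$ is $\delta$-symmetric over $V[G'_\gamma][h]$.
So the definition of $\tau$ contradicts \eqref{both} for $G'$.

Fix $F\colon V_\eta^{<\omega}\to V_\eta$ whose countable closure points are elementary in $V_\eta$, contain $b,\gamma,\nu,\tau$, and are not bad.
Work in $V[G_\gamma]$, and put
\[
\textstyle B=A\cap V[G_\gamma]=i_\gamma(f)(i_\gamma[\bigcup b]).
\]
Let $Y\prec(V_\eta[G_\gamma];V_\eta,F)$ be countable with $G_\gamma\in Y$, and let $X=Y\cap V_\eta$.
The set $i_\gamma[X]$ lies in $P_\gamma$ and is closed under $i_\gamma(F)$, so it is not bad there.
We have $\bigcup a\subset X$ for all $a\in X\cap\Q_{<\gamma}$.
Hence the filter attached to $i_\gamma[X]$ is the collapse $\bar G$ of $G_\gamma\cap X$.
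It is $\bar X$-generic, and $\bar X[\bar G]=\bar Y$.
Therefore $\bar\tau^{\bar G\times h}=B\cap\bar Y[h]$ for every $\bar Y$-generic $h$ in $V[G_\gamma]$.

Let $T_0$ be the tree of attempts to build a real $y$, such a $Y$, and a $\bar Y$-generic $h$ with $y\in\bar\tau^{\bar G\times h}$.
Define $T_1$ in the same way with $y\in\bar Y[h]\setminus\bar\tau^{\bar G\times h}$.
The projections of these trees are disjoint in $V[G_\gamma]$, and so in all its extensions.
If $h\subset\Col(\omega,\nu)$ is $V[G_\gamma]$-generic, then hulls $Y\supseteq\nu$ show that, in $V[G_\gamma][h]$, the tree $T_0$ projects to $\tau^{G_\gamma\times h}$ and $T_1$ to its complement.
For $h\in V(\R^*)$ we have $\tau^{G_\gamma\times h}=A\cap V[G_\gamma][h]$.
As $\nu$ was arbitrary, $B$ is ${<}\delta$-universally Baire in $V[G_\gamma]$ and $B^*=A$.
\end{proof}

\subsection{Club filters on $\power_{\omega_1}({}^{\omega}\alpha)$}

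The filters $\mu_0$ and $\mu_1$ are principal, so we consider only $\alpha\geq2$.

\begin{lem}\label{descend}
Let $S\in V(\R^*)$ be a subset of $\power_{\omega_1}({}^{\omega}\alpha)$ that contains a club in $V[G]$.
Then $S$ contains a club in $V(\R^*)$.
\end{lem}
\begin{proof}
Fix a definition of $S$ in $V(\R^*)$ from $p\in V$ and $G_\gamma$.
There are $b\in G$ and a name $\dot F$ for a function from $({}^{\omega}\alpha)^{<\omega}$ to ${}^{\omega}\alpha$ such that $b$ forces that $\gamma$ is a level, and that every countable closure point of $\dot F$ satisfies this definition.
Let $q=(\alpha,b,\dot F,G_\gamma)$.
In $V(\R^*)$, put
\[
C=\{X\cap{}^{\omega}\alpha\mid X\prec\mathcal S\text{ is countable and }q\in X\}.
\]
This set is cofinal because $V(\R^*)\models\mathsf{DC}$.
If $s=X\cap{}^{\omega}\alpha\in C$, then $s$ contains the reals of $X$, and therefore $\cl(s\cup\{q\})\prec\mathcal S$.
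Indeed, a witness to an existential statement can be defined from a real in $X$ and the least suitable member of $V_\theta$.
The hull $\cl(s\cup\{q\})$ meets ${}^{\omega}\alpha$ in $s$ and increases with $s$.
So $C$ is closed.

Suppose that $X\cap{}^{\omega}\alpha\notin S$ for some $X$ as above, and let $\kappa=X\cap\delta$.
Consider the following statement about $\sigma$:
\begin{quote}
there is a countable $H\prec V_\theta$ such that $\alpha,\dot F\in H$, $H\cap\delta=\kappa$, and $\cl(H\cup\sigma)\cap{}^{\omega}\alpha\notin S$.
\end{quote}
It holds in $V(\R^*)$ of $\sigma=X\cap\R^*$.
Take $b'\in G_\gamma$ for this statement as in Lemma~\ref{homogeneous}.
The conditions $b$ and $b'$ have a common extension in $V_\kappa$.
So by Lemma~\ref{master} there is a generic $G'$ that contains $b$, $b'$, and $a_\kappa$.

Work with $G'$.
The Skolem hull of $\kappa$ in $V_\theta$ meets $\delta$ in $\kappa$, so Lemma~\ref{hull} shows that $\sigma_\kappa$ is $\kappa$-symmetric and contains a code for $G'_\gamma$.
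Thus the statement holds of $\sigma_\kappa$, with some witness $H$.
By \eqref{trace}, $\cl(H\cup\sigma_\kappa)\cap{}^{\omega}\alpha=H[G']\cap{}^{\omega}\alpha$.
This set is closed under $\dot F^{G'}$, which contradicts $b\in G'$.
\end{proof}

\begin{lem}\label{dichotomy}
Suppose that $|{}^{\omega}\alpha|=\omega_1$ in $V$.
Let $S\in V$ be a subset of $\power_{\omega_1}({}^{\omega}\alpha)$ with $j(S)\in V(\R^*)$.
Then $S$ or its complement contains a club in $V$.
\end{lem}
\begin{proof}
Suppose not.
Fix a bijection $e\colon\omega_1\to{}^{\omega}\alpha$.
Then $T=\{\xi<\omega_1\mid e[\xi]\in S\}$ is stationary and costationary.
Let $\alpha^*=j(\alpha)$.
Choose $b\in G$ that forces $j(\alpha)=\alpha^*$, that a certain $\gamma$ is a level, and that $j(S)$ has a certain definition in $V(\R^*)$ from $G_\gamma$ and a parameter in $V$.
The measurable cardinals are stationary in $\delta$.
So in $V$ there is $H\prec V_\theta$ that contains $b$, $\gamma$, and a name for $j(e)$, such that $\kappa=H\cap\delta$ is measurable and $|H|=\kappa$.
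By Lemma~\ref{homogeneous}, we may extend $b$ within $V_\kappa$ so that the statement
\[
\cl(H\cup\sigma_\kappa)\cap{}^{\omega}\alpha^*\in j(S)
\]
has the same truth value for all generics that contain $b$ and $a_\kappa$.

For such a generic $G'$, with embedding $j'$, the bijection $j'(e)\colon\delta\to{}^{\omega}\alpha^*$ belongs to $H[G']$.
By \eqref{trace}, the set on the left is $j'(e)[\kappa]$.
So the statement says that $\kappa\in j'(T)$.
But $\kappa=\otp(j'[\kappa])$.
Lemma~\ref{master}, applied to $T$ and to $\omega_1\setminus T$, therefore shows that both truth values occur.
\end{proof}

\subsection{Supercompact measures}

For $\Gamma\subset\power(\R)$, let $N(\Gamma)=L({}^{\omega}\!\ord,\Gamma)[\vec\mu]$, where $\vec\mu=\{(\alpha,S)\mid S\in\mu_\alpha\}$.
We stratify it by taking $N_0(\Gamma)=\emptyset$, unions at limits, and
\[
N_{\xi+1}(\Gamma)=\mathrm{Def}(N_\xi(\Gamma);\in,\vec\mu\cap N_\xi(\Gamma))\cup\mathrm{trcl}(\{\Gamma,{}^{\omega}\xi\}).
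\]
A model \emph{measures} a class if, for all $\alpha$ and all $S\subset\power_{\omega_1}({}^{\omega}\alpha)$ in the class, either $S$ or its complement contains a club in the model.

\begin{lem}\label{same}
Let $P$ and $P'$ be models of $\mathsf{ZF}+\mathsf{DC}$ that contain $\Gamma$ and have the same countable sequences of ordinals.
Suppose that $\mu_\alpha^P\cap P'\subset\mu_\alpha^{P'}$ for all $\alpha$.
If $P$ measures $N_\xi(\Gamma)^P$, then $P'$ measures it in the same way, and $N_{\xi+1}(\Gamma)^P=N_{\xi+1}(\Gamma)^{P'}$.
\end{lem}
\begin{proof}
Use induction on $\xi$.
The filters of $P'$ are proper, so they agree with those of $P$ on every common set that $P$ measures.
\end{proof}

Let $(*)$ be the statement that, in every extension by a poset in $V_\delta$, the tower $\Q_{<\delta}$ forces $j(\Hom_{<\delta})=\Gamma^*$.
Call a Wadge initial segment $\Gamma$ of $\Hom_{<\delta}$ \emph{tame} if either $\Gamma\neq\Hom_{<\delta}$ or $(*)$ holds.

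If $\Gamma$ is tame, then $j(\Gamma)\in V(\R^*)$.
This is immediate from $(*)$ when $\Gamma=\Hom_{<\delta}$.
Otherwise take $B\in\Hom_{<\delta}\setminus\Gamma$.
Then $j(B)=B^*$, and $j(\Gamma)$ consists of the sets Wadge below $B^*$ whose rank is less than a fixed ordinal.

\begin{thm}\label{tame}
If $\Gamma$ is tame, then $V$ measures $N(\Gamma)$.
\end{thm}
\begin{proof}
Suppose that $V$ does not measure $N_\zeta(\Gamma)$.
Since $\delta$ is Woodin, there is an extender $E\in V_\delta$ as in Theorem~\ref{closure}.
Apply that theorem with $\beta$ and $\nu<\kappa_\beta$ so large that $\nu$ exceeds the rank of $N_\zeta(\Gamma)$, and let $V'=M_\beta[k]$.
Then $V'$ has the same countable sequences of ordinals as $V$, and $|{}^{\omega}\nu|=\omega_1$ in $V'$.

Since $V'$ is a small extension of $M_\beta$, the ordinal $j_\beta(\delta)$ is a Woodin limit of Woodin cardinals in $V'$.
Moreover, $\Gamma$ is tame in $V'$ with respect to $j_\beta(\delta)$.
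To see this, note that $j_\beta$ fixes $\Gamma$ and $\Hom_{<\delta}$.
Small forcing that adds no reals can only enlarge $\Hom_{<j_\beta(\delta)}$.
Finally, $(*)$ passes to $M_\beta$ by elementarity and then to its small extensions.

A set in $V$ that contains a club in $V'$ contains one in $V[k]$.
It then contains one in $V$, because countably closed forcing preserves stationarity.
So Lemma~\ref{same} applies with $P=V'$ and $P'=V$, and $V'$ does not measure its own $N_\zeta(\Gamma)$.
Let $\xi<\zeta$ be least such that $V'$ does not measure its own $N_{\xi+1}(\Gamma)$, and let $S\subset\power_{\omega_1}({}^{\omega}\alpha)$ be a witness.
By Lemma~\ref{same}, $S\in N_{\xi+1}(\Gamma)^V$.
As $S$ is cofinal, $\alpha\leq\nu$.

Replace $V$ by $V'$ and $\delta$ by $j_\beta(\delta)$, and take a tower generic over the new $V$.
Now $|{}^{\omega}\alpha|=\omega_1$ and $j(\Gamma)\in V(\R^*)$.
By elementarity, $M$ measures $N_{j(\xi)}(j(\Gamma))^M$.
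By Lemma~\ref{descend}, we may apply Lemma~\ref{same} with $P=M$ and $P'=V(\R^*)$.
It gives
\[
j(S)\in N_{j(\xi)+1}(j(\Gamma))^M=N_{j(\xi)+1}(j(\Gamma))^{V(\R^*)}.
\]
This contradicts Lemma~\ref{dichotomy}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
A symmetric collapse of an extension of $V$ by a poset in $V_\delta$ is also a symmetric collapse of $V$, with the same $\Gamma^*$.
After passing to such an extension if necessary, we may therefore assume that either $(*)$ holds or $\Gamma^*\neq j(\Hom_{<\delta})$.
In both cases, Lemma~\ref{included} shows that $\Gamma^*$ is tame in $M$ with respect to $j(\delta)$.
By Theorem~\ref{tame}, applied in $M$, the model $M$ measures $N(\Gamma^*)^M$.
By Lemmas~\ref{descend} and~\ref{same},
\[
N(\Gamma^*)^M=N(\Gamma^*)^{V(\R^*)}=N,
\]
and the club filters of $M$ and $V(\R^*)$ agree on $N$.
Each $\mu_\alpha\cap N$ is thus an ultrafilter in $N$.
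It is fine, normal, and countably complete there, because the club filter of $M$ has these properties.

Since $N\subset M\cap V(\R^*)$, Theorem~\ref{reals} gives $\power(\R^*)\cap N=\Gamma^*$.
The cardinal $\delta$ is a limit of Woodin cardinals and of ${<}\delta$-strong cardinals.
By Woodin's derived model theorem \cite{St}, $L(\Gamma^*,\R^*)$ satisfies $\AD^++\AD_\R$, and every set in $\Gamma^*$ is Suslin and co-Suslin there.
Both axioms depend only on the sets of reals.
So they hold in $N$ and in $L({}^{\omega}\!\ord,\Gamma^*,\R^*)$.

It remains to get measures on arbitrary sets.
Under $\AD+\mathsf{DC}_\R$, Suslin co-Suslin sets are homogeneously Suslin via trees on ordinals below $\Theta$ (Martin), and measures on ordinals below $\Theta$ are ordinal definable (Kunen); see \cite[Section 7]{St}.
So in $L(\Gamma^*,\R^*)$, every member of $\Gamma^*$ is determined by a countable sequence from a fixed wellordered set of measures.
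It follows that every nonempty $X\in N$ is the range of a function $\pi\in N$ on some ${}^{\omega}\alpha$.
In particular, $N$ is closed under countable sequences in $M$ and satisfies $\mathsf{DC}$.
The image of $\mu_\alpha\cap N$ under $s\mapsto\pi[s]$ is a supercompact measure on $\power_{\omega_1}(X)$ in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
The empty pointclass is tame, and $N(\emptyset)=\CM^+$.
So $V$ measures $\CM^+$ by Theorem~\ref{tame}, and $\omega_1$ is supercompact in $\CM^+$ as in the preceding proof.
By Lemmas~\ref{descend} and~\ref{same}, $j$ embeds $\CM^+$ elementarily into $(\CM^+)^M=(\CM^+)^{V(\R^*)}$.
By Theorem~\ref{reals} and Lemma~\ref{included}, the sets of reals of this model lie in $\Gamma^*\subset j(\Hom_{<\delta})$.
Hence those of $\CM^+$ lie in $\Hom_{<\delta}$.

The axiom $\AD^+$ passes to inner models with the same reals \cite{La23}.
So it holds in $(\CM^+)^{V(\R^*)}$, and hence in $\CM^+$.
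Ikegami and Trang \cite{IT} showed that $\AD^+$ implies $\AD_\R$ when $\omega_1$ is supercompact.
Finally, the same argument applies in any extension by a poset in $V_\delta$.
There too the theory of $\CM^+$ is its theory in a symmetric collapse of $V$ at $\delta$.
\end{proof}

Since $N\models\mathsf{DC}$, its $\Theta$ has uncountable cofinality.
What remains of Conjecture~\ref{conjecture} is the following.

\begin{ques}
Is $\Theta$ regular in the model $N$ of Theorem~\ref{main}?
More generally, is every function from $\R^*$ to $\Theta^N$ that belongs to $M\cap V(\R^*)$ bounded?
\end{ques}

\end{document}
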